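# On the complexity of adaptive sequential Monte Carlo samplers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sequential Monte Carlo (SMC) samplers reach a target distribution through a sequence of tempered distributions. In practice, the temperatures are selected online from the effective sample size and the Markov kernels are tuned on the particles, whereas the best complexity bounds concern schedules and kernels fixed in advance. We prove such bounds for the adaptive algorithm. Using randomized thresholds, we couple it with a reference sampler that draws exact independent samples, assuming only that the kernels mix from a warm start. For models with concave entropy, which include all log-concave models, we deduce that logarithmically many particles suffice for sampling, and we bound the number of temperatures and the error in the normalizing constant. With a self-tuned preconditioner, the sampler has polynomial complexity on log-concave models without any smoothness or conditioning assumption.

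## 1. Introduction

SMC samplers [4] approximate a distribution $\pi_1\propto e^{-V}\pi_0$, and its normalizing constant, by moving $N$ particles through the distributions $\pi_\beta\propto e^{-\beta V}\pi_0$. Each stage consists of a reweighting, a resampling and a number of Markov chain Monte Carlo (MCMC) steps. These algorithms are standard tools in Bayesian statistics; see [3].

A good sequence of temperatures is rarely known beforehand. Most implementations take the next temperature to be the largest one at which the effective sample size (ESS) stays above a threshold [8], and they precondition the MCMC kernel with the covariance of the particles. Both choices create difficulties. The empirical ESS may overlook large weights that have not been sampled. Moreover, a kernel chosen by looking at the particles need not mix when it is started from those same particles.

For given temperatures and kernels, the complexity of SMC samplers has been bounded in terms of warm-start mixing times and spectral gaps [11, 14]. Less is known about the adaptive algorithm. The results of [2] are asymptotic in $N$, and the non-asymptotic results of [7, 15] rely on a bound for the importance weights. For a Gaussian target in dimension $d$, the steps selected by the ESS produce weights whose supremum exceeds their mean by a factor $e^{c\sqrt d}$. To our knowledge, it has remained open whether ESS tempering is as efficient as a well-chosen fixed schedule, even for log-concave models.

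This paper answers the question positively, up to logarithmic factors. We start from an idea of Del Moral, Doucet and Jasra [5], who studied adaptive resampling times. They couple the adaptive algorithm with a reference algorithm, and they randomize the thresholds so that two nearby criteria lead to exactly the same decision. Here the reference algorithm draws exact independent samples. Warm-start mixing is too weak to couple the particles themselves with such samples, so we couple only the information that the algorithm extracts from them. The analysis then reduces to that of the ESS rule for independent samples, which we carry out by a dimension-free comparison with exponential random variables.

Section 2 presents the algorithm and the main results. Section 3 describes the weights of the models under study, and Section 4 analyzes the reference sampler. The coupling is constructed in Section 5. Section 6 treats covariance tuning and discusses related work.

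## 2. Adaptive SMC samplers and main results

### 2.1. Notation and conventions

All spaces are Polish and all maps are measurable. We write $\mu(f)=\int f\,d\mu$. The norm $\|\sigma\|$ of a signed measure is half the mass of $|\sigma|$, and inequalities between measures hold setwise. For a probability measure $\mu$ and a function $w>0$, set
$$\operatorname{ess}_\mu(w)=\mu(w)^2/\mu(w^2).$$

The model consists of a probability measure $\pi_0$ on a space $E$ and an energy $V:E\to[0,\infty)$ with $\pi_0(V)\le B$, where $B\ge2$. We put
$$Z_\beta=\pi_0(e^{-\beta V}),\qquad \pi_\beta=Z_\beta^{-1}e^{-\beta V}\pi_0,\qquad D=\mathrm{KL}(\pi_1\,|\,\pi_0).$$
The function $\beta\mapsto\pi_\beta(V)$ is non-increasing, and $D\le B$ by Jensen's inequality. The notation $\widetilde O$ hides powers of the logarithms of $B$, $d$ and $1/\varepsilon$, at a fixed confidence level.

### 2.2. Adaptive SMC samplers

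Let $K_{\beta,\theta}$ be a family of $\pi_\beta$-invariant Markov kernels indexed by a tuning parameter $\theta$. Fix integers $N,m,J\ge1$ and numbers $0<a<b<1$ and $H\ge0$. The integer $J$ is the precision with which temperatures are computed.

Start with $\beta_0=0$ and independent particles $X_0^1,\dots,X_0^N$ of law $\pi_0$. Write $\pi_n^N$ for the empirical measure of the particles at stage $n$. While $\beta_n<1$, perform the following steps.

1. *Summary.* Compute $S_n=\sum_i v_n(X_n^i)+\zeta_n$, where $\zeta_n$ is a fresh standard Gaussian vector in $\mathbb R^q$. The function $v_n:E\to\mathbb R^q$ satisfies $|v_n|^2\le H$ and may depend on $(\beta_{0:n},S_{0:n-1})$.
2. *Temperature.* Draw a fresh threshold $A_n$ uniformly on $[a,b]$. Let $\Delta_n$ be the largest $\Delta\in\{1/J,2/J,\dots,1-\beta_n\}$ such that $\operatorname{ess}_{\pi_n^N}(e^{-\Delta V})\ge A_n$, with $\Delta_n=1/J$ if there is none. Set $\beta_{n+1}=\beta_n+\Delta_n$ and $G_n=e^{-\Delta_nV}$.
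3. *Tuning.* Choose $\theta_{n+1}$ as a function of $(\beta_{0:n+1},S_{0:n})$.
4. *Resampling.* Select $\widehat X_n^1,\dots,\widehat X_n^N$ among the particles by any scheme under which $X_n^i$ has $G_n(X_n^i)/\pi_n^N(G_n)$ offspring on average.
5. *Mutation.* Draw $X_{n+1}^i\sim K^m_{\beta_{n+1},\theta_{n+1}}(\widehat X_n^i,\cdot)$ independently.

The algorithm stops at the first stage $\nu$ with $\beta_\nu=1$. It returns the particles $X_\nu^i$ and the estimate
$$Z^N=\prod_{n<\nu}\pi_n^N(G_n)$$
of $Z_1$.

Our only assumption on the kernels is the following. It is required on a set $\mathcal A$ of well-tuned pairs $(\beta,\theta)$.

**(M)** There is a function $\tau$ such that $\|\mu K_{\beta,\theta}^j-\pi_\beta\|\le u$ for all $(\beta,\theta)\in\mathcal A$, all probability measures $\mu\le2\pi_\beta$ and all $j\ge\tau(u)$.

An absolute spectral gap $\gamma$ gives $\tau(u)=\lceil\gamma^{-1}\log(1/u)\rceil$.

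Under (M), the information available for tuning has to be limited, and this is the purpose of the noise in step 1. To see why, let $\pi_\beta$ be atomless and let $\theta$ be the list of current positions. The kernel that fixes the points of this list, and sends every other point to $\pi_\beta$, satisfies (M) with $\tau\equiv1$. Yet it never moves a particle.

### 2.3. Two tuning rules

- *Temperatures only.* Take $q=H=0$ and let the kernel depend on the temperatures alone. This is the usual ESS tempering algorithm, with randomized thresholds.

- *Empirical covariance.* Let $E=\mathbb R^d$ and $\theta_n=(c_n,\Sigma_n)$, where $c_0$ and $\Sigma_0$ are the mean and covariance of $\pi_0$. Put $z=\Sigma_n^{-1/2}(x-c_n)$, $\bar z=(1,z)\in\mathbb R^{d+1}$ and
$$v_n(x)=\frac{\ell\sqrt d}{N}\,\bar z\bar z^{\mathsf T}\,1_{\{|z|\le\ell\sqrt d\}},\qquad \ell=\Big(\frac{N}{2d^{3/2}}\Big)^{1/3}.\tag{2.1}$$
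When $\ell\ge1$, the Frobenius norm of $v_n$ is at most $1$, so we may take $H=1$. Let $u\in\mathbb R^d$ and $F\in\mathbb R^{d\times d}$ be the off-diagonal and lower diagonal blocks of the symmetric part of $S_n/(\ell\sqrt d)$. Set
$$c_{n+1}=c_n+\Sigma_n^{1/2}u,\qquad \Sigma_{n+1}=\Sigma_n^{1/2}(F-uu^{\mathsf T})\Sigma_n^{1/2},$$
or keep $\theta_n$ if this matrix is not positive definite. Thus $\theta_{n+1}$ is a slightly perturbed empirical mean and covariance. The kernel $K_{\beta,(c,\Sigma)}$ is hit-and-run: it draws a direction from $\mathcal N(0,\Sigma)$ and samples from $\pi_\beta$ restricted to the corresponding line through the current point.

### 2.4. Statement of the results

#### 2.4.1. A reference sampler

**Definition 2.1.** The *reference sampler* is obtained by replacing steps 4 and 5 with $N$ independent draws $Y^i_{n+1}$ from $\pi_{\beta_{n+1}}$. Given an integer $T\ge1$ and $M_0\ge1$, a run of this sampler is *regular* if $\nu\le T$ and, for all $n<\nu$,
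$$(\beta_{n+1},\theta_{n+1})\in\mathcal A\quad\text{and}\quad \pi_n^N(G_n)\ge\pi_{\beta_n}(G_n)/M_0.$$
We write $\varrho$ for the probability that the run is not regular.

#### 2.4.2. A coupling theorem

The first result makes no structural assumption on the model.

**Theorem 2.2.** *Assume (M). Let $\delta\in(0,1)$ and $f:E\to[0,1]$, and set*
$$h=\frac{\delta(b-a)}{100N^2T^2J},\qquad h_0=\frac{h^{11}e^{-2H}}{M_0B^2}.\tag{2.2}$$
*If $m\ge\tau(h_0)$, the adaptive and reference samplers can be coupled so that the following holds with probability at least $1-\delta-\varrho$. They have the same number of stages, temperatures, summaries and tuning parameters, and for all $n\le\nu$ and $i\le N$,*
$$|V(X_n^i)-V(Y_n^i)|\le h,\qquad |f(X_n^i)-f(Y_n^i)|\le h.$$
*On this event, the logarithms of their estimates of $Z_1$ differ by at most $h$.*

With a spectral gap $\gamma$, the required $m$ is of order $\gamma^{-1}$ times the sum of $H$ and a logarithm. The dimension $q$ of the summary plays no role.

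#### 2.4.3. Complexity estimates

The remaining results concern models with concave entropy:

**(C)** The function $t\mapsto\log\pi_0(V\le t)$ is concave.

By Prékopa's theorem [16], (C) holds whenever $\pi_0$ has a log-concave density on $\mathbb R^d$ and $V$ is convex. It involves only the law of the energy, so it also allows multimodal models.

Fix $p\in(2,4]$ such that
$$p<p(a):=1+(1-a)^{-1/2}.$$
This is possible for every $a\in(0,1)$, and $p=4$ is allowed when $a>8/9$. From now on, $C$ and $c$ denote positive constants that depend only on $(a,b,p)$.

**Theorem 2.3.** *Assume (C), and assume that (M) holds for all pairs $(\beta,\theta)$. There is a constant $C$ with the following property. Let $\delta,\varepsilon\in(0,1/2)$ and*
$$J\ge CB,\qquad T=\Big\lceil C\Big(\sqrt{D\log B}+\log B+\log\tfrac1\delta\Big)\Big\rceil,\qquad N\ge C\log\frac T\delta.\tag{2.3}$$
*Let $m\ge\tau(h_0)$, where $h_0$ is given by (2.2) with $M_0=2N$. Then the adaptive sampler satisfies the following.*

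*(i) With probability at least $1-4\delta$, we have $\nu\le T$ and $\chi^2(\pi_{\beta_{n+1}}|\pi_{\beta_n})\le C$ for all $n<\nu$.*

*(ii) The law of each $X_\nu^i$ is within $4\delta$ of $\pi_1$ in total variation. For every $f:E\to[0,1]$,*
$$\mathbb P\big(|\pi_\nu^N(f)-\pi_1(f)|>\varepsilon+1/N\big)\le4\delta+2e^{-2N\varepsilon^2}.$$

*(iii) If in addition*
$$N\ge C\Big\{\frac{T\log^2J}{\delta\varepsilon^2}+\Big(\frac{T\log J}{\varepsilon}\Big)^{4/p}\Big\},\tag{2.4}$$
*then $\mathbb P(|\log(Z^N/Z_1)|>\varepsilon)\le4\delta$.*

Suppose the kernels have spectral gap $\gamma$, and take $H=O(1)$ and $J=\lceil CB\rceil$. Sampling from $\pi_1$ then costs $\widetilde O((1+\sqrt D)/\gamma)$ MCMC steps. For $a>8/9$, estimating $Z_1$ costs
$$\widetilde O\Big(\frac{1+D}{\gamma\varepsilon^2}\Big)$$
steps. These are the usual orders $T/\gamma$ and $T^2/(\gamma\varepsilon^2)$ for a known schedule of length $T$ with bounded $\chi^2$ divergences.

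**Theorem 2.4.** *Let $\pi_0$ have a log-concave density on $\mathbb R^d$ and let $V$ be convex. Use the empirical covariance rule of Section 2.3. Assume (2.3) and*
$$N\ge Cd^{3/2}\log^3(dT/\delta),\qquad m\ge Cd^3\log^5(dNTJB/\delta).$$
*Then statements (i)–(iii) of Theorem 2.3 hold with $5\delta$ in place of $4\delta$.*

No smoothness constant or condition number appears here. If $D=\widetilde O(d)$ and $a>8/9$, the estimate of $Z_1$ costs $\widetilde O(d^5+d^4/\varepsilon^2)$ hit-and-run steps.

**Remark 2.5.** Some condition such as (C) is needed. Let $V=0$ on a set of $\pi_0$-measure $e^{-l}$ and $V=2l$ elsewhere. With probability at least $1-Ne^{-l}$, all initial particles have energy $2l$. Whatever the kernels, the sampler then jumps to $\beta=1$ and returns $e^{-2l}$, although $Z_1\ge e^{-l}$.

Theorems 2.2 and 2.3 are proved in Section 5.4, and Theorem 2.4 in Section 6.1.

## 3. Description of the models

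### 3.1. Monotonicity and an exponential representation

The two lemmas below are proved in the Appendix. Throughout, $\mathcal E$ is a standard exponential random variable.

**Lemma 3.1.** *Let $\mu$ be a probability measure on an interval, and let $w,g$ be positive non-decreasing functions with $w,wg\in L^2(\mu)$. Then $\operatorname{ess}_\mu(wg)\le\operatorname{ess}_\mu(w)$.*

In particular, $\Delta\mapsto\operatorname{ess}_\mu(e^{-\Delta V})$ is non-increasing for every probability measure $\mu$ on $E$.

**Lemma 3.2.** *Under (C), for each $\beta\ge0$ there is a concave non-decreasing function $\varphi_\beta:(0,\infty)\to(-\infty,0]$ such that the law of $-V$ under $\pi_\beta$ is that of $\varphi_\beta(\mathcal E)$.*

### 3.2. A universal envelope for the weights

Choose $s$ with $1/p(a)<s<1/p$. The weight $e^{s\mathcal E}$ has effective sample size $1-s^2/(1-s)^2$, which is less than $a$. By dominated convergence, we can fix $x_0\ge2$ such that
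$$w_*(x):=e^{s\min(x,x_0)}\quad\text{satisfies}\quad \frac{\mathbb E[w_*(\mathcal E)]^2}{\mathbb E[w_*(\mathcal E)^2]}<a.\tag{3.1}$$
The numbers $s$ and $x_0$ do not depend on the model.

Fix $\beta$ and write $\varphi=\varphi_\beta$. Let $\sigma$ be the left derivative of $\varphi$ at $x_0$, and define
$$\bar\Delta=\bar\Delta(\beta)=s/\sigma\in(0,\infty],\qquad W_\Delta(x)=\frac{e^{\Delta\varphi(x)}}{\mathbb E[e^{\Delta\varphi(\mathcal E)}]}.$$
Thus $W_\Delta(\mathcal E)$ has the law of $d\pi_{\beta+\Delta}/d\pi_\beta$ under $\pi_\beta$. Norms of $W_\Delta$ are taken under the law of $\mathcal E$.

**Proposition 3.3.** *Under (C), the following hold.*

*(a) $\bar\Delta\ge s/(2B)$.*

*(b) If $\Delta\ge\bar\Delta$, then $\operatorname{ess}_\mu(W_\Delta)\le\operatorname{ess}_\mu(w_*)$ for every probability measure $\mu$ on $(0,\infty)$.*

*(c) If $0\le\Delta\le\bar\Delta$, then $\|W_\Delta\|_p\le C$, and $W_\Delta(x)\ge1/2$ for $x\ge x_0$.*

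*(d) If $0<\Delta\le\bar\Delta$, then $\|\partial_\Delta W_\Delta\|_2\le C/\Delta$.*

*Proof.* (a) By concavity, $\sigma\le\sigma(x_0-1)\le\varphi(x_0)-\varphi(1)\le-\varphi(1)$. The event $\{V\ge-\varphi(1)\}$ has $\pi_\beta$-probability at least $1-e^{-1}>1/2$. Markov's inequality gives $-\varphi(1)\le2B$.

(b) The function $\Delta\varphi(x)-s\min(x,x_0)$ is non-decreasing, so Lemma 3.1 applies.

(c) We have $\varphi(x)\le\varphi(x_0)+\sigma x$ for all $x$, and $\varphi(x)\ge\varphi(x_0)$ for $x\ge x_0$. Since $\Delta\sigma\le s<1/2$,
$$e^{-x_0}e^{\Delta\varphi(x_0)}\le\mathbb E[e^{\Delta\varphi(\mathcal E)}]\le2e^{\Delta\varphi(x_0)}.$$
This gives the lower bound on $W_\Delta$. It also gives $W_\Delta(x)\le e^{x_0+sx}$, and this envelope has a finite $p$th moment because $sp<1$.

(d) Differentiation yields
$$\Delta\,\partial_\Delta W_\Delta=W_\Delta\big(\log W_\Delta-\mathbb E[W_\Delta\log W_\Delta]\big).$$
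Now use (c) and the inequality $|w\log w|\le C(1+w^{p/2})$. ∎

## 4. Convergence analysis of the reference sampler

Assume (C) in this section. Given the past, the energies at stage $n$ can be written as $-\varphi_{\beta_n}(\mathcal E_i)$, with $\mathcal E_1,\dots,\mathcal E_N$ independent standard exponential variables. Let $\mu^N$ be their empirical measure. Then
$$\operatorname{ess}_{\pi_n^N}(e^{-\Delta V})=\operatorname{ess}_{\mu^N}(W_\Delta),\qquad \frac{\pi_n^N(G_n)}{\pi_{\beta_n}(G_n)}=\mu^N(W_{\Delta_n}).$$
The summaries and tuning parameters have no effect on these quantities.

### 4.1. The temperature schedule

**Proposition 4.1.** *Assume (2.3), with $C$ large enough. With probability at least $1-\delta$, the reference sampler satisfies $\nu\le T$ and, for all $n<\nu$,*
$$\Delta_n\le\bar\Delta(\beta_n),\qquad \pi_n^N(G_n)\ge\pi_{\beta_n}(G_n)/(2N).\tag{4.1}$$

*Proof.* We first show that steps are never too long. The function $w_*$ is bounded. By (3.1) and Hoeffding's inequality, the event
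$$\operatorname{ess}_{\mu^N}(w_*)<a,\qquad \max_i\mathcal E_i\ge x_0$$
has conditional probability at least $1-Ce^{-cN}$. On this event, no $\Delta\ge\bar\Delta$ passes the test of step 2, by Proposition 3.3(b). The default value $1/J$ is smaller than $\bar\Delta$ by part (a). Hence $\Delta_n\le\bar\Delta$, and part (c) gives $\mu^N(W_{\Delta_n})\ge1/(2N)$. The probability that (4.1) fails at one of the first $T$ stages is therefore at most $CTe^{-cN}\le\delta/2$.

We next show that steps are often long enough. The function
$$\chi(\Delta)=\|W_\Delta-1\|_2^2$$
is continuous and non-decreasing, and it vanishes at $0$. Put $c_1=(1-b)/2$. If $\chi(1-\beta_n)\le c_1$, let $\Delta_n^*=1-\beta_n$. Otherwise let $\Delta_n^*$ be the smallest solution of $\chi(\Delta)=c_1$. When $\bar\Delta$ is finite, Proposition 3.3(b) gives $\chi(\bar\Delta)>1/a-1>c_1$. Thus $\Delta_n^*\le\bar\Delta$ in all cases.

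Call stage $n$ *successful* if $\operatorname{ess}_{\mu^N}(W_{\Delta_n^*})\ge b$. For any weight $w$,
$$1-\operatorname{ess}_{\mu^N}(w)=\min_{t\in\mathbb R}\mu^N\big((tw-1)^2\big)\le\mu^N\big((w-1)^2\big).$$
By Markov's inequality, each stage is successful with conditional probability at least $1/2$.

Consider a successful stage with $\beta_{n+1}<1$. Then $\chi(\Delta_n^*)=c_1$ and $\Delta_n>\Delta_n^*-1/J$, so that
$$I_n:=[\beta_n,\beta_n+\Delta_n^*)\subset[\beta_n,\beta_{n+2}).$$
Each point therefore belongs to at most two of these intervals.

Let $\lambda(d\beta)=\operatorname{Var}_{\pi_\beta}(V)\,d\beta$. The product $|I_n|\lambda(I_n)$ equals the sum of the two relative entropies between the distributions at the endpoints of $I_n$. Pinsker's inequality gives
$$|I_n|\,\lambda(I_n)\ge\|W_{\Delta_n^*}-1\|_1^2\ge c.$$
The last bound follows by interpolation, because the $L^2$ norm of $W_{\Delta_n^*}-1$ is $\sqrt{c_1}$ and its $L^p$ norm is at most $C$.

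Cut $[0,1]$ into blocks at the points $2^{-j}$, $1\le j\le l:=\lceil\log_2B\rceil$. At most $2l$ of the intervals contain a cut point. By the Cauchy–Schwarz inequality, a block $U$ contains at most $C\sqrt{|U|\lambda(U)}$ of the others.

For the block containing $0$, we have $|U|\lambda(U)\le\pi_0(V)/B\le1$. For every other block, $|U|\lambda(U)\le\int_U\beta\,\lambda(d\beta)$. Moreover,
$$\int_0^1\beta\,\lambda(d\beta)=D.$$
A second application of the Cauchy–Schwarz inequality bounds the number of successful stages with $\beta_{n+1}<1$ by $C(\sqrt{Dl}+l)$. This is at most $T/4$ if the constant in (2.3) is large enough.

Consequently, $\nu>T$ requires at most $T/4$ successes among the first $T$ stages. Comparison with a binomial variable bounds the probability of this event by $e^{-T/8}\le\delta/2$. ∎

### 4.2. The normalizing constant

The factor $\pi_n^N(G_n)$ is biased, because $\Delta_n$ is computed from the same sample. Averaging over the threshold shows that the bias is of smaller order than the standard deviation.

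**Proposition 4.2.** *Under (2.3) and (2.4), with $C$ large enough, the reference sampler satisfies*
$$\mathbb P\big(|\log(Z^N/Z_1)|>\varepsilon/2\big)\le2\delta.$$

*Proof.* Work conditionally on the past at a stage $n<\nu$. Let $\bar k\ge1$ be the largest integer with $\bar k/J\le\min(\bar\Delta,1-\beta_n)$. For $1\le k\le\bar k$, put
$$\xi(k)=\mu^N(W_{k/J})-1,\qquad \alpha^N(k)=\operatorname{ess}_{\mu^N}(W_{k/J}),\qquad \alpha(k)=\|W_{k/J}\|_2^{-2}.$$
Set $\xi_n=\xi(\min(J\Delta_n,\bar k))$, and set $\xi_n=0$ for $n\ge\nu$. Since $\alpha^N$ is non-increasing,
$$\xi_n=\xi(1)+\sum_{k=2}^{\bar k}1_{\{A_n\le\alpha^N(k)\}}\big(\xi(k)-\xi(k-1)\big).\tag{4.2}$$
Each $\xi(k)$ is centered. By Proposition 3.3(c) and (d),
$$\|\xi(1)\|_2\le\frac C{\sqrt N},\qquad \|\xi(k)-\xi(k-1)\|_2\le\frac C{k\sqrt N}.\tag{4.3}$$
Hence $\|\xi_n\|_2\le CN^{-1/2}\log J$.

To bound the mean, write $\xi'(k)=\mu^N(W_{k/J}^2)-\|W_{k/J}\|_2^2$. Both $\alpha^N(k)$ and $\alpha(k)$ belong to $[0,1]$, which gives
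$$|\alpha^N(k)-\alpha(k)|\le\min\{1,\,3|\xi(k)|+|\xi'(k)|\}.$$
The von Bahr–Esseen inequality [20] states that $\mathbb E|\sum_iU_i|^r\le2\sum_i\mathbb E|U_i|^r$ for independent centered variables and $1\le r\le2$. With $r=p/2$, it yields $\mathbb E|\xi'(k)|^{p/2}\le CN^{1-p/2}$. Since $\min(1,x)^2\le x^{p/2}$, we obtain
$$\|\alpha^N(k)-\alpha(k)\|_2\le CN^{1/2-p/4}.\tag{4.4}$$

Let $\Phi$ be the distribution function of $A_n$. It is Lipschitz with constant $1/(b-a)$. Integrate (4.2) over $A_n$, and subtract the centered terms $\Phi(\alpha(k))(\xi(k)-\xi(k-1))$. By (4.3) and (4.4),
$$|\mathbb E\,\xi_n|\le\sum_{k=2}^{\bar k}\big\|\Phi(\alpha^N(k))-\Phi(\alpha(k))\big\|_2\,\|\xi(k)-\xi(k-1)\|_2\le CN^{-p/4}\log J.$$

Under (2.4), the conditional means of $\xi_0,\dots,\xi_{T-1}$ thus have absolute values summing to at most $\varepsilon/6$. Apply Chebyshev's inequality to the martingale part of $\sum_{n<T}\xi_n$, and Markov's inequality to $\sum_{n<T}\xi_n^2$. With probability at least $1-\delta$,
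$$\Big|\sum_{n<T}\xi_n\Big|\le\frac\varepsilon3,\qquad \sum_{n<T}\xi_n^2\le\frac\varepsilon6.$$
On the event of Proposition 4.1, $Z^N/Z_1=\prod_{n<T}(1+\xi_n)$. We conclude with the inequality $|\log(1+x)-x|\le x^2$, valid for $|x|\le1/2$. ∎

## 5. Coupling analysis

We use the notation of Theorem 2.2. Condition (C) is not assumed until the proof of Theorem 2.3.

### 5.1. Labels and records

The *label* of $x\in E$ is
$$o(x)=\big(\lfloor V(x)/h\rfloor,\lfloor f(x)/h\rfloor\big),$$
where the first coordinate is replaced by a symbol $*$ if $V(x)>B/h$. There are at most $4B/h^3$ labels. Put $\widetilde V=B/h$ when the label contains $*$, and $\widetilde V=h\lfloor V/h\rfloor$ otherwise. Note that $\widetilde V\le V$.

**Definition 5.1.** The *rounded version* of either sampler uses $\widetilde V$ in the ESS test of step 2 and is otherwise unchanged. Its *record* $R_n$ lists, for each stage $j\le n$, the $N$ labels together with $S_j$ and $\beta_{j+1}$. At the terminal stage $\nu$, only the labels are recorded.

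A non-terminal stage $n$ is *good* if no label contains $*$, if $(\beta_{n+1},\theta_{n+1})\in\mathcal A$, and if
$$\pi_n^N(e^{-\Delta_n\widetilde V})\ge\pi_{\beta_n}(G_n)/M_0.$$
The terminal stage is good if no label contains $*$. A complete record is good if $\nu\le T$ and all its stages are good.

The record $R_n$ determines whether stage $n$ is good, and $R_{n-1}$ determines $\beta_n$, $\theta_n$ and $v_n$. Define
$$L=4Be^H/h^4,\qquad M_1=2NM_0/h,\qquad M=2NLM_1.$$
By (2.2),
$$LMh_0=64N^2h^2\le h.\tag{5.1}$$

Given $R_{n-1}$, let $O(x,\cdot)$ be the law of $(o(x),v_n(x)+\zeta)$, with $\zeta$ standard Gaussian. Let $\varpi$ be the law of a uniform label and an independent standard Gaussian vector.

The likelihood ratio of $\mathcal N(v,I)$ to $\mathcal N(0,I)$ has mean $e^{|v|^2}\le e^H$ under $\mathcal N(v,I)$. It therefore exceeds $e^H/h$ with probability at most $h$. This gives a decomposition into non-negative kernels,
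$$O=O'+O'',\qquad O'(x,\cdot)\le L\varpi,\qquad O''(x,\cdot)\text{ has mass at most }h.\tag{5.2}$$

### 5.2. A key approximation lemma

The next lemma says that the observation $O$ of a mutated particle is almost independent of its parent, although the particle itself need not be.

**Lemma 5.2.** *Let $(\beta,\theta)\in\mathcal A$, and write $\pi=\pi_\beta$ and $P=K_{\beta,\theta}^m$. For every non-negative measure $\mu\le M\pi$,*
$$\|\mu P-\mu(1)\pi\|\le h,\qquad \int\mu(dx)\,\|PO(x,\cdot)-\pi O\|\le h+h\,\mu(1).$$

*Proof.* The probability measure $\mu/M+(1-\mu(1)/M)\pi$ is at most $2\pi$. By (M) and the invariance of $\pi$,
$$\|\mu P-\mu(1)\pi\|\le Mh_0.\tag{5.3}$$
Together with (5.1), this proves the first claim.

Let $g(x,y)\in[0,L]$ be the density of $O'(x,\cdot)$ with respect to $\varpi$. Fix $y$ and write $g_y=g(\cdot,y)$. Apply (5.3) to the restrictions of $\mu$ to $\{Pg_y>\pi(g_y)\}$ and to its complement. We find
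$$\mu\big(|Pg_y-\pi(g_y)|\big)\le2LMh_0\le2h.$$
Integrating over $\varpi(dy)$ and dividing by two bounds the contribution of $O'$ by $h$. The contribution of $O''$ is at most $h\mu(1)$. ∎

We also need an elementary truncation. Suppose that $\mathbb P(\xi\in\cdot\,,\Omega)\le\lambda+\lambda'$ for a random element $\xi$, an event $\Omega$ and finite measures $\lambda,\lambda'$. Let $\Lambda=\{d\lambda/d(\lambda+\lambda')\ge1/2\}$. Then
$$\mathbb P(\xi\notin\Lambda,\Omega)\le2\lambda'(1),\qquad \mathbb P(\xi\in\cdot\cap\Lambda,\Omega)\le2\lambda.\tag{5.4}$$

### 5.3. Comparison of the records

**Proposition 5.3.** *The complete records of the two rounded samplers can be coupled so that they are equal and good with probability at least*
$$\mathbb P(\text{the rounded reference record is good})-9N^2T^2h.$$

*Proof.* Let $\mathcal G_n$ be generated by the rounded adaptive sampler up to and including the resampling step of stage $n-1$. We construct decreasing events $\Omega_n\in\mathcal G_n$, with $\Omega_0$ the whole space. On $\Omega_n$, stage $n$ takes place and all earlier stages are good.

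For $n\ge1$, the induction hypothesis is that, for all $j\le N$,
$$\mathbb P\big(R_{n-1}\in dr,\ \widehat X_{n-1}^j\in dx,\ \Omega_n\big)\le M\,Q_n(dr)\,\pi_{\beta_n(r)}(dx).\tag{5.5}$$
Here $Q_n$ is a measure of mass at most one, carried by records whose stages are good. The constant $M$ is the same at every stage.

*Step 1: one stage is close to the reference.* Let $\Gamma_i(r,\cdot)$ be the law of $(R_n,Y_n^i)$ in the rounded reference sampler, given $R_{n-1}=r$. We claim that
$$\Big\|\,\mathbb P\big((R_n,X_n^i)\in\cdot\,,\Omega_n\big)-\int\mathbb P(R_{n-1}\in dr,\Omega_n)\,\Gamma_i(r,\cdot)\Big\|\le2Nh.\tag{5.6}$$
For $n=0$, the two measures are equal. Let $n\ge1$, and put $P=K^m_{\beta_n,\theta_n}$ and
$$\Upsilon_j=\|PO(\widehat X_{n-1}^j,\cdot)-\pi_{\beta_n}O\|.$$
By (5.5), the left-hand side of that inequality can be written as $Q_n(dr)\mu_r(dx)$, with $\mu_r\le M\pi_{\beta_n(r)}$ and $\int Q_n(dr)\mu_r(1)\le1$. Lemma 5.2 then gives
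$$\mathbb E[\Upsilon_j1_{\Omega_n}]\le2h.$$

Given $\mathcal G_n$, the particles $X_n^j$ are independent. Replace those with $j\ne i$, one at a time, by independent draws from $\pi_{\beta_n}$. The pair $(R_n,X_n^i)$ depends on $(X_n^j,\zeta_n)$ only through
$$\big(o(X_n^j),\,v_n(X_n^j)+\zeta_n\big),$$
and its other inputs are conditionally independent of $(X_n^j,\zeta_n)$. The $j$th replacement therefore changes its conditional law by at most $\Upsilon_j$. The total cost on $\Omega_n$ is at most $2(N-1)h$.

After these replacements, $(R_n,X_n^i)$ is generated from $(R_{n-1},X_n^i)$ by the same Markov kernel as in the reference sampler. By the first claim of Lemma 5.2, the law of $(R_{n-1},X_n^i)$ on $\Omega_n$ is within $h$ of $\mathbb P(R_{n-1}\in dr,\Omega_n)\pi_{\beta_n(r)}(dx)$. This proves (5.6).

*Step 2: the new parents are warm.* Under $\Gamma_i(r,\cdot)$, the particle $x$ has law $\pi_{\beta_n}$. The new record is obtained by applying to $O(x,\cdot)$ a Markov kernel that does not depend on $x$. Combining (5.2) and (5.6), we obtain
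$$\mathbb P(R_n\in dr,\ X_n^i\in dx,\ \Omega_n)\le L\,Q^i(dr)\,\pi_{\beta_n(r)}(dx)+\lambda_i'(dr,dx).$$
The measure $Q^i$ is the record law obtained by using $\varpi$ in place of $O(x,\cdot)$, and it has mass at most one. The measure $\lambda_i'$ has mass at most $2Nh+h\le3Nh$.

Apply (5.4) for each $i$. We get an event $\Omega_n'\subset\Omega_n$ with $\mathbb P(\Omega_n\setminus\Omega_n')\le6N^2h$, such that
$$\mathbb P(R_n\in dr,\ X_n^i\in dx,\ \Omega_n')\le2L\,Q^i(dr)\,\pi_{\beta_n(r)}(dx)\qquad\text{for all }i.\tag{5.7}$$

Call a particle *light* if $G_n(X_n^i)<\pi_{\beta_n}(G_n)/M_1$. At a good non-terminal stage,
$$\pi_n^N(G_n)\ge e^{-h}\pi_n^N(e^{-\Delta_n\widetilde V})\ge\pi_{\beta_n}(G_n)/(2M_0).$$
The expected total number of offspring of light particles is then at most $2NM_0/M_1=h$.

Let $\Omega_{n+1}$ be the part of $\Omega_n'$ on which stage $n$ is good and non-terminal and no light particle is selected. Then
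$$\mathbb P\big(\Omega_n\setminus\Omega_{n+1},\ \text{stage $n$ is good and non-terminal}\big)\le7N^2h.\tag{5.8}$$
On $\Omega_{n+1}$, each $\widehat X_n^j$ equals some $X_n^i$ that is not light. On the set of non-light points, $\pi_{\beta_n}\le M_1\pi_{\beta_{n+1}}$. Summing (5.7) over $i$ proves (5.5) at rank $n+1$, with $Q_{n+1}$ the restriction of $N^{-1}\sum_iQ^i$ to records whose stages are good.

*Step 3: accumulation of errors.* Put $\mathsf P_n=\mathbb P(R_n\in\cdot\,,\Omega_n)$. Let $\overline{\mathsf P}_n$ be the law of $R_n$ in the rounded reference sampler, restricted to the event that stage $n$ takes place and all earlier stages are good. Let $e_n$ be the mass of $(\overline{\mathsf P}_n-\mathsf P_n)^+$, so that $e_0=0$.

The measure $\overline{\mathsf P}_{n+1}$ is obtained by restricting $\overline{\mathsf P}_n$ to good non-terminal stages and applying the reference transition. By (5.8) and (5.6), the same operation turns $\mathsf P_n$ into $\mathsf P_{n+1}$, up to a loss of mass at most $7N^2h+2Nh$. Hence
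$$e_{n+1}\le e_n+9N^2h.$$
Restrict these measures to terminal records and sum over $n\le T$. The law of the good reference records is then dominated by the law of the adaptive record, up to a measure of mass $\sum_{n\le T}e_n\le9N^2T^2h$. A maximal coupling completes the proof. ∎

### 5.4. Randomized thresholds

It remains to remove the rounding. This is where we use the threshold argument of [5].

*Proof of Theorem 2.2.* Run the exact and rounded versions of either sampler with the same random inputs. They agree until they first select different temperatures.

At a stage where no label contains $*$, we have $0\le V-\widetilde V\le h$ at every particle. For each of the at most $J$ candidate values of $\Delta$, the two criteria then differ by at most $e^{2h}-1\le3h$. The decisions can differ only if $A_n$ falls between the two criteria for some candidate. Thus the probability that the first disagreement occurs at a stage $n<T$ without a symbol $*$ is at most
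$$\frac{3TJh}{b-a}\le0.03\,\delta.\tag{5.9}$$

In the reference sampler, Markov's inequality bounds the probability of seeing a symbol $*$ by stage $T$ by $N(T+1)h\le0.02\,\delta$. Since $\widetilde V\le V$, a regular run with no such symbol and no disagreement has a good record. The rounded reference record is therefore good with probability at least $1-\varrho-0.05\,\delta$.

Couple the two rounded records by Proposition 5.3, at a further cost of $0.09\,\delta$. Extend this coupling to the exact and rounded runs by sampling them conditionally on their records. Applying (5.9) to both samplers, all four runs have the same good record with probability at least $1-\varrho-\delta$.

Equality of the labels gives the stated bounds on $V$ and $f$. The logarithms of the two estimates of $Z_1$ then differ by at most $\sum_n\Delta_nh=h$. ∎

*Proof of Theorem 2.3.* Proposition 4.1 gives $\varrho\le\delta$ for $M_0=2N$. The coupling of Theorem 2.2 thus fails with probability at most $2\delta$.

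Statement (i) follows from Propositions 4.1 and 3.3(c).

The final particles of the reference sampler are independent with law $\pi_1$. Since $h\le1/N$, Hoeffding's inequality gives the deviation bound in (ii). For the total variation bound, take $f$ to be the indicator of an arbitrary measurable set. Then $f(X_\nu^i)=f(Y_\nu^i)$ on the coupling event, and the algorithm does not depend on $f$.

Statement (iii) follows from Proposition 4.2, because $h\le\varepsilon/2$ under (2.4). ∎

## 6. Self-tuned preconditioners

### 6.1. Proof of Theorem 2.4

We use the following published estimates.

- A log-concave density on $\mathbb R$ with unit variance is bounded by $1$, and its fourth central moment is bounded by a universal constant [13].
- Suppose a log-concave density on $\mathbb R^d$ has a covariance with eigenvalues in $[\kappa^{-1},\kappa]$. Hit-and-run with uniform directions then satisfies (M) with $\tau(u)=C(\kappa)d^3\log^5(2d/u)$. This is [12, Theorem 1.1], combined with the inner ball estimate for level sets in [13, Lemma 5.13].
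- Consider independent centered symmetric matrices $U_i$ of order $d+1$, with operator norms at most $R$ and $\|\sum_i\mathbb EU_i^2\|_{\rm op}\le v$. Then $\|\sum_iU_i\|_{\rm op}\le C(\sqrt{vt}+Rt)$ with probability at least $1-2(d+1)e^{-t}$ [19].
- A standard Gaussian matrix of order $d+1$ has operator norm at most $2\sqrt{d+1}+\sqrt{2t}$ with probability at least $1-e^{-t}$.

Let $\mathsf m_\beta$ and $\mathsf C_\beta$ be the mean and covariance of $\pi_\beta$. We first compare successive temperatures.

**Lemma 6.1.** *There is a constant $C_1\ge1$ such that, for $0\le\Delta\le\bar\Delta(\beta)$,*
$$C_1^{-1}\mathsf C_\beta\preceq\mathsf C_{\beta+\Delta}\preceq C_1\mathsf C_\beta,\qquad |\mathsf C_\beta^{-1/2}(\mathsf m_{\beta+\Delta}-\mathsf m_\beta)|\le C_1.$$

*Proof.* Let $g$ be an affine function with mean $0$ and variance $1$ under $\pi_\beta$. Its law is log-concave. By Proposition 3.3(c) and the Cauchy–Schwarz inequality,
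$$|\pi_{\beta+\Delta}(g)|\le C,\qquad \pi_{\beta+\Delta}(g^2)\le C\pi_\beta(g^4)^{1/2}\le C.$$
Similarly, $\pi_{\beta+\Delta}(|g-y|\le t)\le C\sqrt{2t}$ for all $y\in\mathbb R$ and $t>0$. Taking $t$ small bounds the variance of $g$ under $\pi_{\beta+\Delta}$ from below. ∎

Set $\kappa=4C_1$ and
$$\mathcal A=\big\{(\beta,c,\Sigma):\ \kappa^{-1}\Sigma\preceq\mathsf C_\beta\preceq\kappa\Sigma,\ \ |\Sigma^{-1/2}(\mathsf m_\beta-c)|\le\kappa\big\}.$$
After the change of variables $\Sigma^{-1/2}$, our kernel is hit-and-run with uniform directions. Hence (M) holds on $\mathcal A$, and the hypothesis on $m$ implies $m\ge\tau(h_0)$.

In view of the proof of Theorem 2.3, it suffices to show that $\varrho\le2\delta$. The initial triple $(0,c_0,\Sigma_0)$ belongs to $\mathcal A$. Suppose that $(\beta_n,\theta_n)\in\mathcal A$ in the reference sampler, and put $t=\log(8dT/\delta)$.

Under $\pi_{\beta_n}$, the vector $\bar z$ in (2.1) satisfies $\mathbb E\langle\bar z,y\rangle^4\le C$ for all unit vectors $y$, and $\mathbb P(|z|>\ell\sqrt d)\le C/\ell^2$. The truncation in (2.1) therefore changes $\mathbb E[\bar z\bar z^{\mathsf T}]$ by at most $C/\ell$ in operator norm.

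The truncated matrices have operator norm at most $2\ell^2d$, and so do their centered versions. The matrix inequality above applies to their sum with $R=2\ell^2d$ and $v=CN\ell^2d$. Note also that $\ell^2d/N\le1/\ell$. With conditional probability at least $1-\delta/T$, we obtain
$$\Big\|\frac{S_n}{\ell\sqrt d}-\mathbb E[\bar z\bar z^{\mathsf T}]\Big\|_{\rm op}\le C\Big(\sqrt{\frac t\ell}+\frac t\ell\Big).$$

The hypothesis on $N$ makes $\ell/t$ larger than any prescribed constant. Since $|\mathbb Ez|\le\kappa$ and $\operatorname{Cov}(z)\succeq\kappa^{-1}I$, this event implies
$$\tfrac12\mathsf C_{\beta_n}\preceq\Sigma_{n+1}\preceq2\mathsf C_{\beta_n},\qquad |\mathsf C_{\beta_n}^{-1/2}(c_{n+1}-\mathsf m_{\beta_n})|\le1.$$
If also $\Delta_n\le\bar\Delta(\beta_n)$, then Lemma 6.1 gives $(\beta_{n+1},\theta_{n+1})\in\mathcal A$.

A union bound over the first $T$ stages, together with Proposition 4.1, proves that $\varrho\le2\delta$. ∎

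### 6.2. Related work

The closest earlier result is that of Marion, Mathews and Schmidler [15]. They prove a guarantee for expectations when the next distribution is selected by the ESS from finitely many candidates. A bound on the candidate weights enters their number of particles. Giraud and Del Moral [7] analyze a different adaptive temperature rule, for bounded energies and under Dobrushin contraction conditions. Theorem 2.3 needs neither a weight bound nor worst-case mixing, and it also covers the normalizing constant and tuned kernels. The use of warm starts to compare SMC particles with exact samples comes from [14].

Several other ingredients have antecedents. The representation in Lemma 3.2 is classical in reliability theory [1]. Skilling [17] pointed out the link between concavity of the entropy and the success of annealing. The count of stages in Proposition 4.1 is in the spirit of the cooling schedules of [18]. Controlling adaptivity by limiting the information released about a sample is the principle of adaptive data analysis [6], and a noisy covariance estimate with $d^{3/2}$ samples appears in differential privacy [9].

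Re-estimating the covariance along an annealing path goes back at least to [12]. Algorithms designed specifically for log-concave integration [10] have better exponents than those of Theorem 2.4, whose purpose is to analyze a general-purpose sampler. Our results require each mutation to last about a warm-start mixing time. They do not cover shorter mutations, waste-free variants or a covariance estimate used without perturbation.

## Appendix

*Proof of Lemma 3.1.* Let $\mu'=w\mu/\mu(w)$. Then
$$\operatorname{ess}_\mu(w)=\frac{\mu(w)}{\mu'(w)},\qquad \operatorname{ess}_\mu(wg)=\frac{\mu(w)\,\mu'(g)^2}{\mu'(wg^2)}.$$
The functions $w$ and $g^2$ are both non-decreasing. Chebyshev's association inequality and Jensen's inequality give
$$\mu'(wg^2)\ge\mu'(w)\mu'(g^2)\ge\mu'(w)\mu'(g)^2.\qquad∎$$

*Proof of Lemma 3.2.* Let $Y$ be a real random variable such that $\Psi(y)=-\log\mathbb P(Y\ge y)$ is convex. For $x>0$, set
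$$\varphi(x)=\sup\{y:\Psi(y)\le x\}.$$
This function is finite and non-decreasing. By left continuity of $\Psi$, we have $\varphi(x)\ge y$ if and only if $\Psi(y)\le x$. It follows that the hypograph of $\varphi$ is convex, so $\varphi$ is concave. It also follows that $\varphi(\mathcal E)$ has the law of $Y$.

By (C), this construction applies to $-V$ under $\pi_0$ and gives $\varphi_0$. Under $\pi_\beta$, the law of $-V$ is that of $\varphi_0(\mathcal E')$, where $\mathcal E'$ has density proportional to $e^{-x+\beta\varphi_0(x)}$ on $(0,\infty)$.

This density is log-concave, and so is its survival function [16]. Applying the construction again, $\mathcal E'$ has the law of $\psi(\mathcal E)$ for a positive, concave, non-decreasing function $\psi$. The function $\varphi_\beta=\varphi_0\circ\psi$ has the required properties. ∎
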